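\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Global estimates for the fractional Laplacian]{Global estimates for the eigenfunctions of the fractional Laplacian on a bounded Euclidean domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^p$ bounds up to the boundary for eigenfunctions and spectral clusters of the restricted fractional Laplacian, with constants independent of the order $\alpha$. They are sharp for all $p$ on smooth planar domains, and for large $p$ in higher dimensions. They follow from a transference theorem: on a $C^{1,1}$ domain, cluster estimates for any one order $\alpha\in(0,2]$ imply the same estimates for all orders.
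\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider the eigenvalue problem
\begin{equation}\label{eigen}
(-\Delta)^{\alpha/2}e_\lambda=\lambda e_\lambda\ \text{ in }\Omega,\qquad e_\lambda=0\ \text{ in }\R^d\setminus\Omega,
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain and $0<\alpha\le2$. Let $V_\alpha$ be the space of functions in $H^{\alpha/2}(\R^d)$ that vanish outside $\Omega$. Let $A_\alpha$ be the self-adjoint operator in $L^2(\Omega)$ with form $\||D|^{\alpha/2}u\|_2^2$ on $V_\alpha$. It is the restricted fractional Laplacian for $\alpha<2$, and the Dirichlet Laplacian for $\alpha=2$. We write $\mu=\lambda^{1/\alpha}$ for the frequency and
\[\Pi^\alpha_\mu=\mathbf 1_{[\mu,\mu+1]}(A_\alpha^{1/\alpha})\]
for the spectral cluster projector. For $2\le p\le\infty$ put $\kappa=d(\frac12-\frac1p)$ and
\[\gamma_0(p)=\max\Big\{\frac{d-1}2\Big(\frac12-\frac1p\Big),\ \kappa-\frac12\Big\},\qquad
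\gamma_1(p)=\max\Big\{\frac{3d-2}6\Big(\frac12-\frac1p\Big),\ \kappa-\frac12\Big\}.\]

The exponent $\gamma_0$ is Sogge's \cite{So88} for closed manifolds. For the Laplacian on a domain, whispering gallery modes force the larger exponent $\gamma_1$. The case $p=\infty$ is due to Grieser \cite{Gr} and Sogge \cite{So02}. Smith and Sogge \cite{SS} proved $\|\Pi^2_\mu\|_{2\to p}\ls\mu^{\gamma_1(p)}$ on smooth domains when
\begin{equation}\label{range}
d=2,\ 2\le p\le\infty;\qquad\text{or}\quad d=3,\ 5\le p\le\infty;\qquad\text{or}\quad d\ge4,\ 4\le p\le\infty.
\end{equation}

For $\alpha<2$, Huang, Sire and Zhang \cite{HSZ} studied the bound $\|e_\lambda\|_{L^p(K)}\ls\mu^{\gamma_0(p)}\|e_\lambda\|_2$ on compact sets $K\subset\Omega$. Their 2019 preprint proves it on $C^{1,1}$ domains for $\alpha>\frac12$, and in some further cases when $d=1$. It conjectures that the bound holds for all $\alpha$, and that the boundary concentration seen for $\alpha=2$ does not occur for $\alpha<2$. On an interval, Kwa\'snicki \cite{K12} proved that the normalized eigenfunctions are uniformly bounded for $\alpha\ge\frac12$. C.~Zhang \cite{Z} recently proved this for all $\alpha$, with an absolute constant. He lists as open the sharp global $L^p$ and $L^\infty$ bounds for $d\ge2$, together with their dependence on $\alpha$. That is the problem treated here.

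Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\jb\xi=(1+|\xi|^2)^{1/2}$. Constants in $\ls$ and $\approx$ never depend on $\mu$. In Sections 2--4 they do not depend on $\alpha$ either, unless a subscript says so.

\subsection*{Main results}

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain. Assume that
\begin{itemize}
\item either $\partial\Omega$ is $C^{1,1}$ and $p=\infty$,
\item or $\partial\Omega$ is smooth and $(d,p)$ satisfies \eqref{range}.
\end{itemize}
Then there is $C=C(\Omega,p)$ such that
\[\|\Pi^\alpha_\mu\|_{2\to p}\le C\mu^{\gamma_1(p)}\qquad\text{for all }0<\alpha\le2,\ \mu\ge1.\]
\end{theorem}

In particular, for $\lambda\ge1$ we have $\|e_\lambda\|_{L^\infty(\Omega)}\le C(\Omega)\lambda^{\frac{d-1}{2\alpha}}\|e_\lambda\|_2$ on every $C^{1,1}$ domain. On a smooth planar domain,
\[\|e_\lambda\|_{L^p(\Omega)}\ls\lambda^{\frac2{3\alpha}(\frac12-\frac1p)}\|e_\lambda\|_2\quad(2\le p\le8),\qquad
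\|e_\lambda\|_{L^p(\Omega)}\ls\lambda^{\frac1\alpha(\frac12-\frac2p)}\|e_\lambda\|_2\quad(8\le p\le\infty).\]
Theorem \ref{main} is a consequence of the following transference theorem, which holds for every $d\ge2$ and every $p$.

\begin{theorem}\label{transfer}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ domain, $2\le p\le\infty$ and $\gamma\ge\max\{0,\kappa-\frac12\}$. Suppose that for one $\beta\in(0,2]$ we have $\|\Pi^\beta_\mu\|_{2\to p}\le C_0\mu^\gamma$ for all $\mu\ge1$. Then
\[\|\Pi^\alpha_\mu\|_{2\to p}\le C\mu^\gamma\qquad\text{for all }0<\alpha\le2,\ \mu\ge1,\]
where $C$ depends only on $\Omega,p,\gamma,\beta,C_0$.
\end{theorem}

The exponent in Theorem \ref{main} is attained by individual eigenfunctions.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit ball in $\R^d$, $d\ge2$, and $0<\alpha<2$. For every $2\le p\le\infty$ there is a sequence of eigenfunctions with $\lambda\to\infty$ and $\|e_\lambda\|_p\gs\mu^{\gamma_1(p)}\|e_\lambda\|_2$. There is also a sequence with half of its $L^2$ mass within distance $O(\mu^{-2/3})$ of the boundary.
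\end{theorem}

Since $\gamma_1(p)>\gamma_0(p)$ for $2<p<\frac{6d+4}{3d-4}$, the non-concentration conjecture of \cite{HSZ} is false for every $\alpha$. Their interior conjecture is true, with no regularity assumption.

\begin{theorem}\label{interior}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set and $K\subset\Omega$ compact. For $0<\alpha<2$, $2\le p\le\infty$ and $\lambda\ge1$ we have $\|e_\lambda\|_{L^p(K)}\ls\mu^{\gamma_0(p)}\|e_\lambda\|_2$.
\end{theorem}

In \cite{Z} the interior bounds are credited to \cite{HSZ} with no mention of a restricted range. We therefore claim no priority for Theorem \ref{interior}, and include its short proof for completeness.

We do not prove the bound $\mu^{\gamma_1(p)}$ on smooth domains outside the range \eqref{range}. For $\alpha=2$ that is the problem posed in \cite[(1.8)--(1.9)]{SS}, which to our knowledge is still open. By Theorem \ref{transfer}, on each domain the cluster estimate for any one $\alpha<2$ is equivalent to it.

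The starting point of the proof is the Wiener--Hopf factorization of $(|\xi|^\alpha-1)/(|\xi|^2-1)$. Kwa\'snicki \cite{K11} used it to diagonalize the half-line problem, and the half-line model underlies the eigenvalue asymptotics in \cite{FG,Iv}. We carry out an approximate factorization directly on a curved domain. The classical splitting of a L\'evy measure into upward and downward jumps is replaced by a splitting according to the distance to $\partial\Omega$. The comparison results for $A_\alpha$ and the Laplacian in \cite{CS,KW} concern forms and eigenvalues, and do not give $L^p$ bounds.

Section 2 reduces Theorem \ref{transfer} to a comparison of quadratic forms, which is proved in Section 3 by means of a commutator estimate. Section 4 completes the proof of Theorem \ref{main}. Sections 5 and 6 prove Theorems \ref{sharp} and \ref{interior}.

\section{Reduction to a comparison of quadratic forms}

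In Sections 2--4, $\Omega$ is $C^{1,1}$ and $d\ge2$, so that $V_2=H^1_0(\Omega)$. Throughout the paper $h=\mu^{-1}\le1$ and $\sigma=\alpha/2$. For functions on $\R^d$ set
\[Q_\alpha(u,v)=\sigma^{-1}\jb{(|hD|^\alpha-1)u,v},\qquad
\|f\|_{(s)}=\|(\jb D^{-1}+h)^s\jb{hD}f\|_2,\quad |s|\le1.\]
Thus $\|f\|_{(0)}^2=\|f\|_2^2+\|h\nabla f\|_2^2$ and $|Q_2(f,g)|\le\|f\|_{(s)}\|g\|_{(-s)}$. These norms are log-convex in $s$, and $h^{s-s'}\|f\|_{(s')}\le\|f\|_{(s)}\ls\|f\|_{(s')}$ for $s'\le s$. For $0\le s\le1$,
\begin{equation}\label{norms}
\|f\|_{(s)}\approx\|f\|_{H^{-s}}+h^s\|f\|_{(0)},\qquad
\|f\|_{(s-1)}\approx\|f\|_{H^{1-s}}+h^s\|f\|_{H^1}.
\end{equation}
Fix $\chi,\tilde\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $\chi=1$ near the unit sphere and $\tilde\chi=1$ near $\operatorname{supp}\chi$. Write $\chi_h=\chi(hD)$ and $\tilde\chi_h=\tilde\chi(hD)$.

\begin{proposition}\label{prop}
There are $h_0>0$ and a function $\epsilon(h)\to0$ as $h\to0$, both independent of $\alpha$, with the following property. For $h\le h_0$ there is a linear bijection $T=T_\alpha:V_\alpha\to H^1_0(\Omega)$, equal to the identity if $\alpha=2$, such that for $u,v\in V_\alpha$ and $E=\|Tu\|_{(3/4)}$:
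\begin{enumerate}
\item[(i)] $\|u\|_2\ls\|Tu\|_{(0)}$ and $\|Tu\|_{(0)}\approx_\alpha\|\jb{hD}^\sigma u\|_2$;
\item[(ii)] $|Q_\alpha(u,v)-Q_2(Tu,Tv)|\ls E\min\{\|Tv\|_{(1/4)},\ \epsilon(h)\|Tv\|_{(0)}\}$;
\item[(iii)] with $E'=E+\|(1-\chi_h)Tu\|_{(0)}$, we have $\|(1-\chi_h)u\|_2\ls E'$ and $\|Tu\|_{(0)}\ls\|u\|_2+E'$;
\item[(iv)] $\|\chi_hu\|_p+h^{-\kappa}E\approx\|\chi_hTu\|_p+h^{-\kappa}E$ for $2\le p\le\infty$.
\end{enumerate}
\end{proposition}

In the rest of this section we deduce Theorem \ref{transfer} from Proposition \ref{prop}.

\subsection{Dirichlet quasimodes}
For $w\in H^1_0(\Omega)$ let
\[\Res(w)=\sup\{|Q_2(w,\phi)|:\ \phi\in H^1_0(\Omega),\ \|\phi\|_{(0)}\le1\}.\]

\begin{lemma}\label{dirichlet}
(a) For $w\in H^1_0(\Omega)$, $\|w\|_{(3/4)}\ls h^{3/4}\|w\|_{(0)}+\Res(w)$.

(b) If $h\le r\le\frac12$ and $w$ lies in the spectral subspace $\{|h^2A_2-1|\le r\}$, then $\|(1-\chi_h)w\|_{(0)}\ls r^{1/2}\|w\|_2$.
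\end{lemma}

\begin{proof}
Suppose first that $w$ is in the domain $H^2(\Omega)\cap H^1_0(\Omega)$ of $A_2$. Put $F=(h^2A_2-1)w$ and $g=h\partial_\nu w$, where $\nu$ is the outer normal. We use Rellich's argument, as in \cite{HT}. Pairing $F$ with $X\cdot\nabla w$, where $X$ is a smooth vector field with $X\cdot\nu\ge1$ on $\partial\Omega$, gives
\begin{equation}\label{rellich}
\|g\|_{L^2(\partial\Omega)}^2\ls\|w\|_{(0)}^2+h^{-1}\|F\|_2\|w\|_{(0)}.
\end{equation}
On $\R^d$ we have $(|hD|^2-1)w=F+hg\,dS$. By the trace theorem,
\[\|g\,dS\|_{H^{-3/4}}\ls\|g\|_{L^2(\partial\Omega)},\qquad \|\jb{hD}^{-1}(g\,dS)\|_2\ls h^{-1/2}\|g\|_{L^2(\partial\Omega)}.\]
In case (b), $\|F\|_2\le r\|w\|_2$ and $\|g\|_{L^2(\partial\Omega)}\ls(r/h)^{1/2}\|w\|_2$. Dividing by $|h\xi|^2-1$ on the support of $1-\chi(h\xi)$ proves (b). Dividing instead on $|h\xi|\le\frac12$, and using \eqref{rellich}, gives
\begin{equation}\label{low}
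\|w\|_{(3/4)}\ls h^{3/4}\|w\|_{(0)}+\|F\|_2+h\|g\|_{L^2(\partial\Omega)}\ls h^{3/4}\|w\|_{(0)}+\|F\|_2.
\end{equation}
For general $w$ put $w'=2(1+h^2A_2)^{-1}w$. By the spectral theorem, $\|w-w'\|_{(0)}=\Res(w)$, $\|w'\|_{(0)}\le2\|w\|_{(0)}$ and $(h^2A_2-1)w'=2(w-w')$. So (a) follows from \eqref{low} applied to $w'$.
\end{proof}

\subsection{Transfer of a spectral cluster}
Assume the hypothesis of Theorem \ref{transfer}. We claim that every $u$ in the range of $\Pi^\alpha_\mu$ satisfies
\begin{equation}\label{split}
\|\chi_hu\|_p\ls\mu^\gamma\|u\|_2,\qquad\|(1-\chi_h)u\|_2\ls h^{1/2}\|u\|_2.
\end{equation}
For bounded $\mu$ this follows from Bernstein's inequality, so let $h$ be small.

If $v$ lies in the spectral subspace $\{\sigma^{-1}|h^\alpha A_\alpha-1|\le r\}$, then (i), (ii) and the surjectivity of $T$ give
\[\Res(Tv)\ls r\|Tv\|_{(0)}+\epsilon(h)\|Tv\|_{(3/4)}.\]
We insert this in Lemma \ref{dirichlet}(a), absorb the last term, and use log-convexity. This gives, for every order $\alpha$,
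\begin{equation}\label{window}
\|Tv\|_{(3/4)}\ls(h^{3/4}+r)\|Tv\|_{(0)},\qquad
\|Tv\|_{(1/4)}\ls(h^{1/4}+r^{1/3})\|Tv\|_{(0)}.
\end{equation}

Let $w=T_\alpha u$, normalized by $\|w\|_{(0)}=1$. Since $\sigma^{-1}((1+h)^\alpha-1)\le3h$, we may apply \eqref{window} to $u$ with $r=3h$. Hence $\|w\|_{(3/4)}\ls h^{3/4}$.

Let $b\in\{2,\beta\}$ and $u'=T_b^{-1}w$. The constants below may depend on $b$. Applying (ii) for the orders $\alpha$ and $b$ gives
\begin{equation}\label{test}
|Q_b(u',v)|\ls h\|T_bv\|_{(0)}+h^{3/4}\|T_bv\|_{(1/4)}\ls h^{3/4}\|T_bv\|_{(1/4)},\qquad v\in V_b.
\end{equation}
Put $L=h^bA_b-1$ and decompose $u'=\sum_ru'_r+u'_\infty$ spectrally, with $r\in[h,\frac12]$ running over powers of two. Here $u'_r$ is the component in $\{r/2<|L|\le r\}$, or in $\{|L|\le r\}$ for the smallest $r$, and $u'_\infty$ is the component in $\{|L|>\frac12\}$. Take $v=\sgn(L)u'_r$ and $v=\sgn(L)u'_\infty$ in \eqref{test}. By (i) and \eqref{window} for the order $b$,
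\[\|u'_r\|_2\ls hr^{-1}+h^{3/4}r^{-2/3},\qquad\|T_bu'_\infty\|_{(0)}\ls h^{3/4}.\]
For the smallest $r$ the first bound holds simply because $\|u'\|_2\ls1$. Summing,
\begin{equation}\label{besov}
\sum_rr^{1/2}\|u'_r\|_2\ls h^{1/2}+h^{7/12}\ls h^{1/2}.
\end{equation}

First take $b=2$, so that $u'=w$. Lemma \ref{dirichlet}(b) and \eqref{besov} give $\|(1-\chi_h)w\|_{(0)}\ls h^{1/2}$. By (iii), $\|(1-\chi_h)u\|_2\ls h^{1/2}$ and $\|u\|_2\gs1$. This is the second half of \eqref{split}.

Next take $b=\beta$. The function $u'_r$ is an orthogonal sum of $O(r/h)$ unit clusters at frequencies $\approx\mu$. By the hypothesis, $\|u'_r\|_p\ls\mu^\gamma(r/h)^{1/2}\|u'_r\|_2$. So \eqref{besov} and Bernstein's inequality give
\[\|\chi_hu'\|_p\ls\mu^\gamma+h^{3/4-\kappa}\ls\mu^\gamma.\]
By (iv) for the order $\beta$, and then for the order $\alpha$, the same bound holds for $\chi_hw$ and for $\chi_hu$. This proves \eqref{split}.

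\subsection{Proof of Theorem \ref{transfer}}
We may assume $p>2$. Let $u$ be in the range of $\Pi^\alpha_\mu$. We use the standard fact that $e^{-tA_\alpha}$ is positivity preserving and dominated by $e^{-t|D|^\alpha}$.

If $1\le\alpha\le2$, we smooth with the heat semigroup, as in \cite{HSZ}. Write $u=e^{-h^\alpha A_\alpha}\tilde u$, where $\tilde u$ is in the same cluster and $\|\tilde u\|_2\le e^4\|u\|_2$. The kernel of $e^{-|hD|^\alpha}$ has mass $1$ and is $O(h^{-d})$. By \eqref{split},
\[\|u\|_p\ls\|\chi_h\tilde u\|_p+h^{-\kappa}\|(1-\chi_h)\tilde u\|_2\ls\mu^\gamma\|u\|_2.\]

If $0<\alpha<1$, this argument is not uniform in $\alpha$, and we use the jump kernel instead. We have
\[Q_\alpha(u,u)=\frac12\iint J(x-y)|u(x)-u(y)|^2\,dx\,dy-\sigma^{-1}\|u\|_2^2,\qquad
J(y)=\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\sigma)}\frac{h^\alpha}{|y|^{d+\alpha}}.\]
Let $J_1=J\mathbf 1_{|y|>\varepsilon h}$ and $c=\int J_1-\sigma^{-1}$. Then
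\[c=\frac1\sigma\Big(\frac{2^\alpha\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac d2)\Gamma(1-\sigma)}\,\varepsilon^{-\alpha}-1\Big)\ge\frac{e^{\alpha(\log(1/\varepsilon)-C_d)}-1}{\sigma}\ge6\]
for a small $\varepsilon=\varepsilon(d)$. Let $L_0$ be the operator of the Dirichlet form on $V_\alpha$ with jump kernel $J-J_1$. Then $c(L_0+c)^{-1}$ is a contraction on $L^p(\Omega)$. In $\Omega$ we have
\[(L_0+c)u=J_1*u+F,\qquad F=\sigma^{-1}(h^\alpha A_\alpha-1)u,\]
where $F$ is in the same cluster and $\|F\|_2\le3\|u\|_2$.

The measure $h\nabla J_1$ has bounded total variation and $\tilde\chi$ vanishes near $0$, so $\|J_1*\chi_hu\|_p\ls\|\chi_hu\|_p$. Also $J_1\ls|y|^{-d}\mathbf 1_{|y|>\varepsilon h}$ and $p>2$, so Young's inequality gives $\|J_1*f\|_p\ls h^{-\kappa}\|f\|_2$. With \eqref{split}, we obtain $\|J_1*u\|_p\ls\mu^\gamma\|u\|_2$. Therefore
\[\|\Pi^\alpha_\mu\|_{2\to p}\le C\mu^\gamma+\tfrac12\|\Pi^\alpha_\mu\|_{2\to p}.\]
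This norm is finite by the heat kernel domination, and the theorem follows. \qed

\section{Proof of the comparison estimate}

In this section $h$ is small, and $\|\cdot\|$ is the operator norm on $L^2(\R^d)$. Let $1=\sum_{j\ge0}\Delta_j$ be a smooth Littlewood--Paley decomposition, with $\Delta_j$ localized to $\jb\xi\approx2^j$. Let $\tilde\Delta_j$ be similar multipliers with $\tilde\Delta_j\Delta_j=\Delta_j$.

\subsection{The symbol}
Let
\[a(z)=\frac{z^\sigma-1}{\sigma(z-1)},\qquad\omega(t)=-\frac1\pi\arg(1-e^{i\pi\sigma}t^\sigma)\in[0,1-\sigma]\quad(t>0).\]
The function $a$ is holomorphic and zero-free off $(-\infty,0]$, with $a(1)=1$ and $\arg a(-t+i0)=-\pi\omega(t)$. Cauchy's formula gives the usual exponential representation
\begin{equation}\label{exprep}
\log a(z)=\int_0^\infty\omega(t)\Big(\frac1{z+t}-\frac1{1+t}\Big)dt.
\end{equation}
For $t<1$,
\begin{equation}\label{omega}
\omega(t)\le\frac{\sigma t^\sigma}{1-t^\sigma}\le\frac1{\log(1/t)}.
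\end{equation}
For $1<\Lambda\le\infty$ define
\[M_\Lambda(\xi)=\frac12\int_1^\Lambda\omega(h^2t)\Big(\frac1{|\xi|^2+t}-\frac1{h^{-2}+t}\Big)dt,\qquad m_\Lambda=e^{M_\Lambda}.\]
We drop the subscript when $\Lambda=\infty$, and use the same letters for the corresponding Fourier multipliers.

\begin{lemma}\label{symbol}
(a) The radial function $m_\Lambda$ is nonincreasing, $\jb\xi m_\Lambda$ is nondecreasing, and $m_\Lambda=1$ on $|\xi|=1/h$. Moreover $|\nabla^iM_\Lambda|\ls_i\jb\xi^{-i}$ for $i\ge1$.

(b) For $|\xi|\le|\eta|$, $m(\xi)/m(\eta)\ls(\jb\eta/\jb\xi)^{1/8}\jb{h\eta}$. As $h\to0$, $m/m(0)\to1$ uniformly in $\alpha$ and on bounded sets.

(c) We have $m\approx_\alpha\jb{h\xi}^{\sigma-1}$ and
\[\sigma^{-1}(|h\xi|^\alpha-1)=(|h\xi|^2-1)\,m^2\,(1+q),\qquad|q(\xi)|\ls\frac{|\xi|^{-1}+h}{\log(1/h)}.\]
\end{lemma}

\begin{proof}
With $r=|\xi|$,
\[0\le-r\partial_rM_\Lambda=\int_1^\Lambda\frac{\omega(h^2t)\,r^2}{(r^2+t)^2}\,dt\le\frac{r^2}{1+r^2}.\]
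This and differentiation under the integral give (a).

If $hr\le\varrho<1$, split the integral at $t=\varrho h^{-2}$. By \eqref{omega} it is at most $1/\log(1/\varrho)+\varrho$, which is less than $\frac18$ for a small fixed $\varrho$. Integrating in $r$ gives the first part of (b). The second part follows from $M(0)-M(\xi)\le|\xi|^2\int_1^\infty\omega(h^2t)t^{-2}dt$ and \eqref{omega}.

By \eqref{exprep}, $\log(1+q)$ is the integral defining $2M$, taken over $0<t<1$ instead. By \eqref{omega} it lies between $-h^2$ and $\log(1+|\xi|^{-2})/\log(h^{-2})$, and it is also $O_\alpha(1)$. Since $a(z)\approx_\alpha(1+z)^{\sigma-1}$ for $z\ge0$, this gives (c).
\end{proof}

\subsection{A commutator estimate}
Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Choose $r_0>0$ so that $\rho$ is $C^{1,1}$ on $\{|\rho|\le3r_0\}$. There $|\nabla\rho|=1$, and the level sets $\Sigma_c=\{\rho=c\}$ are uniformly $C^{1,1}$. Take smooth $\eta_\pm$ equal to $1$ on $\{\pm\rho\ge r_0\}$ and to $0$ on $\{\pm\rho\le0\}$. Put
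\[\Theta(x,y)=1-\eta_+(x)\eta_+(y)-\eta_-(x)\eta_-(y),\qquad S(x,y)=\Theta(x,y)\sgn(\rho(x)-\rho(y)).\]
Then $S$ is antisymmetric, and $S(x,y)=-1$ for $x\notin\Omega$, $y\in\Omega$. Also $\Theta=0$ if both points lie in $\{\rho\ge r_0\}$ or both lie in $\{\rho\le-r_0\}$.

Let $G_t$ be the kernel of $(t-\Delta)^{-1}$. Then $tG_t(z)=t^{d/2}G_1(\sqrt tz)$ is a radial probability density. For $\Lambda<\infty$ set
\[n_\Lambda=\frac12\int_1^\Lambda\omega(h^2t)G_t\,dt.\]
Up to an additive constant, $M_\Lambda$ is convolution with $n_\Lambda\in W^{1,1}$. By scaling, $|\nabla^in_\Lambda(z)|\ls_i|z|^{-d-i}$ uniformly in $\Lambda$. Let $B_\Lambda$ be the skew-adjoint operator with kernel $n_\Lambda(x-y)S(x,y)$. The kernel $n_\Lambda(x-y)(1+S(x,y))$ vanishes for $x\notin\Omega$, $y\in\Omega$. Hence
\begin{equation}\label{support}
e^{\pm(M_\Lambda+B_\Lambda)}\ \text{ preserves the subspace }L^2(\Omega)\subset L^2(\R^d).
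\end{equation}

We need the following form of the Calder\'on--Coifman--McIntosh--Meyer--David theorem; see \cite{Da,To}. Let $\Gamma$ be a $k$-dimensional Lipschitz graph in $\R^N$. Let $\mathcal K$ be an odd kernel with $|\nabla^i\mathcal K(z)|\le C_1|z|^{-k-i}$ for $i=0,1,2$. Then the truncated operators with kernel $\mathcal K(x-y)$ are bounded on $L^2(\Gamma)$, with a bound depending only on $k,N,C_1$ and the Lipschitz constant.

\begin{lemma}\label{comm}
As $\Lambda\to\infty$, $B_\Lambda$ converges strongly on $L^2$ to an operator $B=B_\infty$. Uniformly in $\Lambda\le\infty$ and $1\le p\le\infty$,
\[\|B_\Lambda\|+\|[\nabla,B_\Lambda]\|\ls1,\qquad\|B\tilde\chi_h\|_{p\to p}\ls1.\]
\end{lemma}

\begin{proof}
Write $B_\Lambda=\frac12\int_1^\Lambda\omega(h^2t)\,b_t\,dt/t$, where $b_t$ has kernel $tG_t(x-y)S(x,y)$. We claim that for $t\ge1$
\begin{equation}\label{bt}
\|b_tf\|_p\ls t^{-1/2}(\|f\|_p+\|\nabla f\|_p),\qquad\|b_t\nabla f\|_p\ls t^{1/2}\|f\|_p.
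\end{equation}

For the first bound, we show that the mean of $S(x,x+z)+S(x,x-z)$ over the sphere $|z|=r$ is $O(r)$. This is trivial if $r\ge r_0$. If $r<r_0$ and $|\rho(x)|>2r_0$, both terms vanish. In the remaining case the two signs are opposite unless $|z\cdot\nabla\rho(x)|\ls r^2$. This exceptional set is a fraction $O(r)$ of the sphere, and $\Theta$ is Lipschitz. Hence $|b_t1|\ls t^{-1/2}$. Writing $f(y)=f(x)+(f(y)-f(x))$ gives the first bound.

For the second bound, integrate by parts in $y$. When the derivative falls on $G_t$ or $\Theta$, Young's inequality applies. When it falls on the sign, we get an integral over $\Sigma_{\rho(x)}$, where $|\rho(x)|\le r_0$, with kernel $O(tG_t(x-y))$. Since $\int_{\Sigma_c}tG_t(x-y)\,dS(y)\ls t^{1/2}$, Schur's test on each $\Sigma_c$ and the coarea formula finish the proof of \eqref{bt}.

By \eqref{bt}, $\|b_t\Delta_j\|\ls\min\{2^jt^{-1/2},2^{-j}t^{1/2}\}$, and by skew-adjointness the same holds for $\Delta_jb_t$. Integrating in $t$ gives $\|\Delta_kB_\Lambda\Delta_j\|\ls2^{-|j-k|/2}$, so $\|B_\Lambda\|\ls1$. The limit $\lim B_\Lambda f$ exists in $L^2$ for $f\in H^1$ by \eqref{bt}, and hence for all $f\in L^2$. In the same way $\|b_t\tilde\chi_h\|_{p\to p}\ls\min\{h\sqrt t,(h\sqrt t)^{-1}\}$, which gives the $L^p$ bound.

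For finite $\Lambda$, the kernel of $[\partial_j,B_\Lambda]$ is $n_\Lambda(x-y)(\partial_{x_j}+\partial_{y_j})S$, that is,
\[n_\Lambda(x-y)\,\Theta_j\sgn(\rho(x)-\rho(y))+2n_\Lambda(x-y)\,\Theta\,(\partial_j\rho(x)-\partial_j\rho(y))\,\delta(\rho(x)-\rho(y)).\]
Here $\Theta_j=(\partial_{x_j}+\partial_{y_j})\Theta$ is symmetric, bounded and Lipschitz, and has the same vanishing property as $\Theta$. So the first term is bounded by the argument just given.

The function $\Theta$ is a sum of three products of bounded functions. By the coarea formula, it therefore suffices to bound the kernel $n_\Lambda(x-y)(\partial_j\rho(x)-\partial_j\rho(y))$ on $L^2(\Sigma_c)$, uniformly for $|c|\le r_0$. Lift $\Sigma_c$ to $\R^{d+1}$ by $x\mapsto(x,\partial_j\rho(x))$. The image is locally a $(d-1)$-dimensional Lipschitz graph, with uniform constants. On it our kernel is given by
\[\mathcal K(z,z')=n_\Lambda(z)\,z'\,\psi(z'/|z|),\]
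where $\psi\in C_c^\infty(\R)$ is even and equals $1$ on a large fixed interval. This kernel is odd, and $|\nabla^i\mathcal K|\ls|(z,z')|^{-(d-1)-i}$. The theorem quoted above applies to each graph piece, and between separated pieces the kernel is bounded. Finally, the commutator bound passes to the limit $\Lambda=\infty$.
\end{proof}

It follows that $B$ is bounded for $\|\cdot\|_{(0)}$ and on $H^1$. By duality and interpolation it is bounded on $H^{-s}$, and hence for $\|\cdot\|_{(s)}$, when $0\le s\le1$. Moreover the commutator of $B_\Lambda$ with translation by $y$ has norm $O(|y|)$. So if $P$ is convolution with a Schwartz function $k$, then
\begin{equation}\label{conv}
\|[B_\Lambda,P]\|\ls\||y|k\|_1,\qquad\|\nabla[B_\Lambda,P]\|\ls\||y|\nabla k\|_1+\|k\|_1.
\end{equation}
The second bound uses the identity $\nabla[B_\Lambda,P]=[B_\Lambda,\nabla P]+[\nabla,B_\Lambda]P$.

\subsection{Conjugation by the symbol}

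\begin{lemma}\label{conj}
Let $0\le\tau\le1$ and $R=m^\tau Bm^{-\tau}-B$. For $\frac15\le s\le\frac45$ and $f\in H^1$,
\[\|Rf\|_{(s-1)}\ls\|f\|_{(s)}.\]
For fixed $\alpha$ and $h$, the operators $m_\Lambda^\tau B_\Lambda m_\Lambda^{-\tau}$ are bounded on $L^2$, uniformly in $\tau$ and $\Lambda\le\infty$.
\end{lemma}

\begin{proof}
Let $f_j=\Delta_jf$, and let $m_j$ be the value of $m$ at $|\xi|=2^j$. We have
\[Rf_j=[\tilde\Delta_jm^\tau,B]m^{-\tau}f_j-[\tilde\Delta_j,B]f_j+m^\tau[B,\tilde\Delta_j]m^{-\tau}f_j-[B,\tilde\Delta_j]f_j.\]
The second and fourth terms cancel. The kernel of $\tilde\Delta_jm^\tau$ is controlled by Lemma \ref{symbol}(a), and $m\ls m_j$ at frequencies $\gs2^j$. So \eqref{conv} gives
\begin{equation}\label{blocks}
\Big\|\sum_{k\ge j}\Delta_kRf_j\Big\|_{H^1}\ls\|f_j\|_2,\qquad
\|\Delta_kRf_j\|_2\ls2^{-j}\frac{m_k}{m_j}\|f_j\|_2\quad(k<j).
\end{equation}
Put $y_j=2^{j(1-s)}+h^s2^j$, which by \eqref{norms} is the weight of $\|\cdot\|_{(s-1)}$ at frequency $2^j$. Put also
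\[c_j=2^{-j}y_j\jb{h2^j}\|f_j\|_2,\qquad\text{so that}\quad\sum_jc_j^2\approx\|f\|_{(s)}^2.\]
For $k<j$, Lemma \ref{symbol}(b) and \eqref{blocks} give
\[\|\Delta_kRf_j\|_{(s-1)}\ls\frac{y_k}{y_j}2^{(j-k)/8}c_j\le2^{-(j-k)(7/8-s)}c_j.\]
For $k\ge j$ we get $\|\Delta_kRf_j\|_{H^{1-s}}\ls2^{-(k-j)s}c_j$. Both families are summed by Schur's test. The remaining part of the norm in \eqref{norms} is
\[h^s\Big\|\sum_j\sum_{k\ge j}\Delta_kRf_j\Big\|_{H^1}\ls\sum_j\min\{(h2^j)^s,(h2^j)^{-1}\}\,c_j\ls\|f\|_{(s)}.\]

For the last assertion, let $R_\Lambda=m_\Lambda^\tau B_\Lambda m_\Lambda^{-\tau}-B_\Lambda$. Since $m_\Lambda(0)/m_\Lambda\le m(0)/m$, the same decomposition and Lemma \ref{symbol}(c) give
\[\|R_\Lambda f_j\|_2\ls2^{-j}\frac{m(0)}{m_j}\|f_j\|_2\ls_{\alpha,h}2^{-\sigma j}\|f_j\|_2,\]
which is summable in $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
For $0\le\tau\le1$ write $m^{1-\tau}Bm^{\tau-1}=B+R(\tau)$. By Lemma \ref{conj},
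\begin{equation}\label{Rzero}
\|R(\tau)f\|_{(0)}\ls\|f\|_{(3/4)}.
\end{equation}
So $B+R(\tau)$ is uniformly bounded for $\|\cdot\|_{(s)}$, $0\le s\le\frac34$. It is strongly continuous in $\tau$ on $H^1$, as one checks on band-limited functions. Solve
\[\partial_\tau U_\tau=(B+R(\tau))U_\tau,\qquad U_0=I,\]
and define $T=U_1m$. By Gronwall's inequality, $U_\tau$ is invertible and
\begin{equation}\label{flow}
\|U_\tau f\|_{(s)}\approx\|f\|_{(s)},\qquad0\le s\le\tfrac34.
\end{equation}
Lemma \ref{symbol}(a) gives $m\jb{h\xi}\gs1$. Together with Lemma \ref{symbol}(c) and \eqref{flow}, this proves (i) and shows that $T:H^\sigma(\R^d)\to H^1(\R^d)$ is an isomorphism. If $\alpha=2$, then $\omega=0$ and $T=I$.

\medskip\noindent\emph{Supports.} Fix $\alpha$ and $h$, and define $U_{\tau,\Lambda}$ in the same way from $m_\Lambda$ and $B_\Lambda$. Differentiating $m_\Lambda^{1-\tau}e^{\tau(M_\Lambda+B_\Lambda)}$ in $\tau$ shows that
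\[U_{1,\Lambda}m_\Lambda=e^{M_\Lambda+B_\Lambda}.\]
By Lemma \ref{conj}, the generators $m_\Lambda^{1-\tau}B_\Lambda m_\Lambda^{\tau-1}$ are uniformly bounded on $L^2$. Applied to $f\in H^1$, they converge in $L^2$ as $\Lambda\to\infty$. By density and Duhamel's formula, $U_{1,\Lambda}^{\pm1}\to U_1^{\pm1}$ strongly on $L^2$. Hence, for $f\in L^2$,
\[e^{M_\Lambda+B_\Lambda}f\to Tf\ \text{ in }L^2,\qquad e^{-(M_\Lambda+B_\Lambda)}f\to m^{-1}U_1^{-1}f\ \text{ in }H^{-1}.\]
By \eqref{support}, both $T$ and $T^{-1}$ preserve support in $\overline\Omega$. Therefore $TV_\alpha=H^1_0(\Omega)$.

\medskip\noindent\emph{Proof of (ii).} For $f,g\in H^1$ we have $\partial_\tau Q_2(U_\tau f,U_\tau g)=\mathcal E_\tau(U_\tau f,U_\tau g)$, where
\[\mathcal E_\tau(f,g)=Q_2((B+R(\tau))f,g)+Q_2(f,(B+R(\tau))g).\]
Since $B^*=-B$, the terms containing $B$ add up to
\[h\jb{[\nabla,B]f,h\nabla g}+h\jb{h\nabla f,[\nabla,B]g}=O(h\|f\|_{(0)}\|g\|_{(0)}).\]
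Applying Lemma \ref{conj} with $s$ and with $1-s$, we get
\begin{equation}\label{E1}
|\mathcal E_\tau(f,g)|\ls\|f\|_{(s)}\|g\|_{(1-s)},\qquad\tfrac15\le s\le\tfrac45.
\end{equation}
Next let $P_N=\mathbf 1_{|D|\le N}$. Then
\[\|(1-P_N)f\|_{(4/5)}\le(N^{-1}+h)^{1/20}\|f\|_{(3/4)},\qquad\|(1-P_N)g\|_{(1/4)}\le(N^{-1}+h)^{1/4}\|g\|_{(0)}.\]
For fixed $N$, Lemma \ref{symbol}(b) shows that $\|P_NR(\tau)P_N\|\to0$ as $h\to0$, uniformly in $\alpha$ and $\tau$. Split $f$ and $g$ by $P_N$, use \eqref{E1} for the high-frequency terms, and let $h\to0$ and then $N\to\infty$. This gives
\begin{equation}\label{E2}
|\mathcal E_\tau(f,g)|\le o(1)\|f\|_{(3/4)}\|g\|_{(0)}\qquad(h\to0),
\end{equation}
uniformly in $\alpha$ and $\tau$.

Now let $f=mu$ and $g=mv$ with $u,v\in V_\alpha$. By Lemma \ref{symbol}(c),
\[Q_\alpha(u,v)-Q_2(f,g)=\jb{(|hD|^2-1)q(D)f,g}.\]
The frequencies $|\xi|\ge1$ contribute $O(\|f\|_{(3/4)}\|g\|_{(1/4)}/\log(1/h))$. Since $u$ is supported in $\overline\Omega$ and $m(0)\le\jb\xi m(\xi)$,
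\[\sup_{|\xi|\le1}|\hat f(\xi)|\ls m(0)\|u\|_{H^{-2}}\le\|f\|_{H^{-1}},\]
and likewise for $g$. As $|\xi|^{-1}$ is locally integrable for $d\ge2$, the frequencies $|\xi|\le1$ obey the same bound. Integrating \eqref{E1} and \eqref{E2} in $\tau$ and using \eqref{flow} proves (ii).

\medskip\noindent\emph{Proof of (iii) and (iv).} Let $f_\tau=U_\tau mu$, so that $f_1=Tu$ and $\|f_\tau\|_{(3/4)}\approx E$. By \eqref{conv}, $\|[B,\chi_h]f\|_{(0)}\ls h\|f\|_2\le\|f\|_{(3/4)}$. Together with \eqref{Rzero}, this shows that for $P=\chi_h$ and for $P=1-\chi_h$,
\begin{equation}\label{ode}
\partial_\tau(Pf_\tau)=B(Pf_\tau)+e_\tau,\qquad\|e_\tau\|_{(0)}\ls E.
\end{equation}
For $P=1-\chi_h$, Gronwall's inequality gives $\|(1-\chi_h)mu\|_{(0)}\ls E'$. Since $m\jb{h\xi}\gs1$ everywhere and $m\approx1$ on the support of $\chi(h\xi)$, (iii) follows.

For $P=\chi_h$, apply $\tilde\chi_h$ to \eqref{ode}:
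\[\partial_\tau(\chi_hf_\tau)=\tilde\chi_hB\tilde\chi_h(\chi_hf_\tau)+\tilde\chi_he_\tau.\]
The operator $\tilde\chi_hB\tilde\chi_h$ is bounded on $L^p$ by Lemma \ref{comm}, and $\|\tilde\chi_he_\tau\|_p\ls h^{-\kappa}E$ by Bernstein's inequality. Gronwall's inequality in both directions compares $\chi_hmu$ with $\chi_hTu$ in $L^p$, up to $O(h^{-\kappa}E)$. By Lemma \ref{symbol}(a), $m^{\pm1}\tilde\chi_h$ is bounded on $L^p$. This proves (iv). \qed

\section{Proof of the global eigenfunction estimates}

In the smooth case, Theorem \ref{main} follows from Theorem \ref{transfer} with $\beta=2$ and the theorem of Smith and Sogge recalled at \eqref{range}. For $C^{1,1}$ domains we need the next lemma. Closely related bounds are in \cite{Gr,So02,Sm}. We give a direct proof with a Morawetz multiplier, in the spirit of \cite{PV}.

\begin{lemma}
On a bounded $C^{1,1}$ domain, $\|\Pi^2_\mu\|_{2\to\infty}\ls\mu^{(d-1)/2}$ for $\mu\ge1$.
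\end{lemma}

\begin{proof}
Let $w$ be a real function in the range of $\Pi^2_\mu$ with $\|w\|_2=1$, and let $f=\Delta w+\mu^2w$ in $\Omega$. The norms $\|f\|_2$ and $\|\nabla w\|_2$ are $O(\mu)$. By \eqref{rellich}, so is $\|\partial_\nu w\|_{L^2(\partial\Omega)}$. Let $r=C_2/\mu$ with $C_2\ge1$ to be chosen, and put
\[\phi=(r^2+|x-x_0|^2)^{1/2},\qquad\mathcal N=\sup_{x_0}\ r^{-1}\int_{B(x_0,r)}w^2.\]
Integration by parts gives
\[\int_\Omega\Big(2\nabla^2\phi(\nabla w,\nabla w)-\frac12w^2\Delta^2\phi\Big)=\int_{\partial\Omega}|\partial_\nu w|^2\partial_\nu\phi-\int_\Omega f\,(2\nabla\phi\cdot\nabla w+w\Delta\phi)=O(\mu^2).\]
We have $\nabla^2\phi\ge r^2\phi^{-3}I$. If $d\ge3$, then $\Delta^2\phi\le0$. If $d=2$, then $\int w^2|\Delta^2\phi|\ls\int w^2\phi^{-3}\ls r^{-2}\mathcal N$. In both cases
\[r^{-1}\int_{B(x_0,2r)}|\nabla w|^2\ls\mu^2+r^{-2}\mathcal N.\]
Pairing the equation with $\zeta^2w$, where $\zeta$ is a cutoff at scale $r$, gives
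\[\mu^2\int_{B(x_0,r)}w^2\ls\int_{B(x_0,2r)}(|\nabla w|^2+r^{-2}w^2)+\mu^{-2}\|f\|_2^2.\]
Thus $\mathcal N\ls1+C_2^{-2}\mathcal N$, and $\mathcal N\ls1$ for large $C_2$. So $\|w\|_{L^2(B(x_0,h))}\ls h^{1/2}$ for all $x_0$. Apply this to $\tilde w=e^{h^2A_2}w$, which lies in the same cluster. The Gaussian bound for the heat kernel then gives $\|w\|_\infty=\|e^{-h^2A_2}\tilde w\|_\infty\ls h^{-d/2}h^{1/2}$.
\end{proof}

Theorem \ref{transfer} now gives the remaining case of Theorem \ref{main}. \qed

\section{Lower bounds on the ball}

We prove Theorem \ref{sharp}. Eigenfunctions are normalized in $L^2$, and constants may depend on $\alpha$.

\subsection{Whispering gallery modes}
These are the analogues of the examples for the Laplacian described in \cite{Gr,SS}. For $\ell\ge1$ put $n=\ell+\frac d2-1$. The space of functions $f(|x|)(x_1+ix_2)^\ell$ reduces $-\Delta$, $A_\alpha$ and multiplication by $|x|$. Let $e_\lambda$ be the lowest eigenfunction of $A_\alpha$ in this space.

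The lowest eigenvalue of $A_2$ in this space is $j_n^2$, where $j_n=n+O(n^{1/3})$ is the first positive zero of the Bessel function $J_n$. Testing with the corresponding eigenfunction and using Jensen's inequality gives $\lambda\le j_n^\alpha$.

On the same space, Hardy's inequality gives $-\Delta\ge n^2|x|^{-2}$. By the L\"owner--Heinz inequality, $(-\Delta)^{\alpha/2}\ge n^\alpha|x|^{-\alpha}$ there. Hence
\[n^\alpha\int|x|^{-\alpha}|e_\lambda|^2\le\lambda\le n^\alpha(1+Cn^{-2/3}).\]
Since $|x|^{-\alpha}\ge1+\alpha(1-|x|)$, we get $\mu\approx n$ and
\[\int(1-|x|)|e_\lambda|^2\ls\mu^{-2/3}.\]
Also, the mean of $x_3^2+\dots+x_d^2$ for the weight $|x_1+ix_2|^{2\ell}$ on the unit sphere is $O(1/\ell)$. By Chebyshev's inequality, half of the mass of $e_\lambda$ lies in the set
\[\{0<1-|x|\le C\mu^{-2/3},\ \ x_3^2+\dots+x_d^2\le C\mu^{-1}\}.\]
This set has measure $O(\mu^{-(3d-2)/6})$. H\"older's inequality gives $\|e_\lambda\|_p\gs\mu^{\frac{3d-2}6(\frac12-\frac1p)}$.

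\subsection{Radial modes}
Let $e_\lambda$ be a radial eigenfunction with $\lambda$ large, and let $v=a(|hD|^2)e_\lambda$ with $a$ as in Section 3.1. Then $v$ is radial and $(|hD|^2-1)v=0$ in $\Omega$. So in $\Omega$
\[v(x)=c\,|\mu x|^{1-d/2}J_{d/2-1}(\mu|x|),\qquad\|v\|_{L^2(\Omega)}\approx|c|\mu^{-(d-1)/2}.\]
The formula
\[a(z)=\frac{\sin\pi\sigma}{\pi\sigma}\int_0^\infty\frac{t^\sigma\,dt}{(1+t)(z+t)}\]
shows that $a$ is positive and decreasing on $[0,\infty)$. It also shows that $a(|hD|^2)$ is convolution with a positive measure of mass $1/\sigma$.

Since $\||hD|^\sigma e_\lambda\|_2=1$, half of the mass of $\hat e_\lambda$ lies in $|h\xi|^\alpha\le2$. Therefore $\jb{v,e_\lambda}\gs1$, and so $|c|\gs\mu^{(d-1)/2}$. Integrating over $|x|\le h$, we conclude that
\[\|e_\lambda\|_p\gs\|v\|_p\gs\mu^{\frac{d-1}2-\frac dp}=\mu^{\kappa-\frac12}.\]
The two families together prove Theorem \ref{sharp}. \qed

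\section{Interior estimates}

We prove Theorem \ref{interior}. Let $\|e_\lambda\|_2=1$. The distribution $f=(|hD|^\alpha-1)e_\lambda$ is supported in $\R^d\setminus\Omega$, and $\|f\|_{H^{-1}}\ls1$.

For $j\ge1$ we have $\Delta_j(1-\chi_h)e_\lambda=k_j*f$, where
\[\hat k_j(\xi)=\frac{\Delta_j(\xi)(1-\chi(h\xi))}{|h\xi|^\alpha-1},\qquad|\nabla^i\hat k_j|\ls_i2^{-ij}.\]
At any fixed distance from the origin, $k_j$ and $\nabla k_j$ are $O(2^{-jN}|x|^{-N})$ for all large $N$. So $|k_j*f|\ls2^{-j}$ on $K$. The term $j=0$ is bounded by Bernstein's inequality. Therefore
\[\|(1-\chi_h)e_\lambda\|_{L^\infty(K)}\ls1.\]

Next, $(|hD|^2-1)\chi_he_\lambda=\psi(hD)f$, where $\psi=\chi\cdot(|\xi|^2-1)/(|\xi|^\alpha-1)\in C_c^\infty$. By the same kernel bound, this is $O(h^N)$ on compact subsets of $\Omega$. Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $K$, and let $W=\zeta\chi_he_\lambda$. Then
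\[\|W\|_2\ls1,\qquad\|(|hD|^2-1)W\|_2\ls h,\qquad\|(1-\tilde\chi_h)W\|_p\ls h^N.\]
On $\R^d$ we have $\|\mathbf 1_{[k,k+1]}(|D|)\|_{2\to p}\ls\jb k^{\gamma_0(p)}$. For $d\ge2$ this follows from the Stein--Tomas theorem and interpolation \cite{Sobook}, and for $d=1$ from Bernstein's inequality. By Cauchy--Schwarz,
\[\|\tilde\chi_hW\|_p\ls\mu^{\gamma_0(p)}\Big(\sum_{k\ge0}\jb{k-\mu}^2\|\mathbf 1_{[k,k+1]}(|D|)\tilde\chi_hW\|_2^2\Big)^{1/2}\ls\mu^{\gamma_0(p)}.\]
Since $W=\chi_he_\lambda$ on $K$, the theorem follows. \qed

\end{document}
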